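# A short proof of well-posedness for the MEMS free boundary problem with curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Escher, Laurençot and Walker on local and global well-posedness for the quasilinear free boundary model of electrostatic MEMS. Flattening the domain by a moving average reduces the elliptic part to one $H^2$ estimate on a rectangle. An explicit time-stepping scheme then gives local and global existence from a single inequality.

## 1. Introduction

Fix $q\in(2,\infty)$ and $\varepsilon>0$; all constants may depend on them. Put $I=(-1,1)$ and
$$E=\{v\in W^2_q(I): v(\pm1)=0\},\qquad \Omega(v)=\{(x,z):x\in I,\ -1<z<v(x)\}.$$
For $v\in E$ with $v>-1$, the potential $\psi_v$ solves
$$\varepsilon^2\psi_{xx}+\psi_{zz}=0\ \text{ in }\Omega(v),\qquad \psi=\frac{1+z}{1+v(x)}\ \text{ on }\partial\Omega(v).\tag{1}$$
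The electrostatic force is $g(v)(x)=(\varepsilon^2\psi_x^2+\psi_z^2)(x,v(x))$, with $\psi=\psi_v$. The membrane evolves by
$$u_t=\partial_x\Big(\frac{u_x}{\sqrt{1+\varepsilon^2u_x^2}}\Big)-\lambda g(u),\qquad u(0)=u^0.\tag{2}$$
A *solution* on a time interval $J$ is a function $u\in C^1(J,L_q(I))\cap C(J,E)$ with $u>-1$, together with potentials $\psi_{u(t)}\in H^2(\Omega(u(t)))$, satisfying (1) and (2).

We prove the main theorem of Escher, Laurençot and Walker [4, Theorem 1.1]. The subscript $D$ indicates zero boundary values.

**Theorem.** *Let $u^0\in E$, $u^0>-1$ and $\lambda>0$.*

*(i) There is a unique maximal solution, defined on an interval $[0,T_m)$.*

*(ii) Suppose that for each $\tau>0$ there is $\kappa\in(0,1)$ such that $u(t)\ge\kappa-1$ and $\|u(t)\|_{W^2_q}\le1/\kappa$ on $[0,T_m)\cap[0,\tau]$. Then $T_m=\infty$.*

*(iii) If $u^0\le0$, then $u\le0$. If $u^0$ is even, then $u$ and $\psi$ are even in $x$.*

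*(iv) For each $\kappa\in(0,1)$ there are $\lambda_*,r>0$ such that, if $\lambda<\lambda_*$ and $\|u^0\|_{W^2_q}\le r$, then $T_m=\infty$, $u\ge\kappa-1$, and*
$$u\in L_\infty([0,\infty),E)\cap BUC^\rho([0,\infty),W^{2-2\rho}_{q,D}(I))\quad\text{for all }\rho\in(0,\tfrac12).$$
*Moreover, $u\in BUC^{1/48}([t_0,\infty),E)$ for every $t_0>0$.*

**A misprint.** The arXiv version of [4] states (iv) with $BUC^\rho([0,\infty),W^{2-\rho}_{q,D})$ for some small $\rho$. Its proof gives $BUC^\rho([0,\infty),W^{2-\xi}_{q,D})$ with $0<4\rho<\xi<1/q$, and our statement contains this. The printed version holds on every $[t_0,\infty)$, by the last sentence of (iv). Section 6 shows that it can fail at $t=0$.

### Previous proofs

The proof in [4] flattens $\Omega(v)$ by $(x,z)\mapsto(x,\frac{1+z}{1+v(x)})$, which puts $v''$ into the coefficients of the equation. The quasilinear problem, however, requires a Lipschitz estimate for $g$ in a norm weaker than that of $E$.

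To obtain it, [4] combines the elliptic theory of [3] with five further lemmas. These use negative and fractional Sobolev spaces on a domain with corners, their interpolation, and a multiplication theorem. The solution is then constructed by a contraction argument, using Amann's stability and Hölder estimates for parabolic evolution operators.

Later work on related models follows this route [7, 13], and I know of no simpler proof. Schmitz [13] remarks that, because of the corners, the regularity obtained for $g$ does not fit the standard quasilinear theorems. For clamped deflections, continuity of $g$ below $H^2$ is proved in [10].

### What is new

The contribution is the proof, which simplifies both halves of the argument.

* **The elliptic part.** We flatten with an extension $Pv$ whose $W^2_3$ norm is of lower order than $\|v''\|_{L_2}$. The force is a smooth function of $Pv$, so the weak Lipschitz estimate is just the mean value inequality.
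* **The parabolic part.** We solve an autonomous linear equation on each time step. One application of Duhamel's formula controls the scheme, both for short times and for small data. Uniqueness is an energy estimate.

No evolution operators, maximal regularity, or nonlinear existence theorems are used, and no result is taken from the MEMS literature. Fractional spaces appear only in order to state the conclusion of (iv) in its original form.

Besides Sobolev embeddings, traces and basic functional analysis, we use two textbook facts.

**(A)** *Method of continuity* [5, Theorem 5.2]. If all operators on a segment of bounded operators between Banach spaces satisfy $\|w\|\le C\|\mathcal Lw\|$ with the same $C$, and one endpoint is onto, then so is the other.

**(B)** *Analytic semigroups* [12, Theorems 1.3.9, 1.7.7, 2.5.2]. Let $A$ be densely defined and boundedly invertible, with numerical range in $\Sigma=\{\zeta:|\operatorname{Im}\zeta|\le-c\operatorname{Re}\zeta\}$, where $c>0$. Then $\|(\zeta-A)^{-1}\|\le1/\operatorname{dist}(\zeta,\Sigma)$ outside $\Sigma$. The Cauchy integral $e^{tA}=\frac1{2\pi i}\int e^{t\zeta}(\zeta-A)^{-1}d\zeta$ around $\Sigma$ defines a strongly continuous analytic semigroup, and $\|e^{tA}\|+t\|Ae^{tA}\|\le C(c)$.

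The individual devices are classical. Regularizing changes of variables come from the theory of surface waves [2, 9]; see [11] for domains with corners. Lemma 2 is the argument of Bernstein and Ladyzhenskaya (see [8]). Piecewise constant approximation of generators goes back to Kato [6], and freezing coefficients at the final time is used in [1].

### Notation

Write $\|\cdot\|_p$ for the norm of $L_p(I)$, and use the equivalent norm $\|v\|_E=\|v''\|_q$ on $E$. Set
$$\theta=\tfrac1{24},\qquad N(v)=\|v''\|_2^{1-\theta}\|v\|_2^{\theta}.$$
For $v\in E$ the derivative $v'$ has a zero. Hence $\|v\|_\infty\le\|v'\|_\infty\le2\|v\|_E$ and $\|v'\|_\infty^2\le2\|v'\|_2\|v''\|_2$. Together with $\|v'\|_2^2\le\|v\|_2\|v''\|_2$, this gives
$$\|v'\|_\infty\le\sqrt2\,\|v''\|_2^{3/4}\|v\|_2^{1/4}\le CN(v).\tag{3}$$
For $\kappa\in(0,1)$ let
$$S(\kappa)=\{v\in E:\|v\|_E\le1/\kappa,\ v\ge\kappa-1\}.$$
This set is convex and compact in $L_q(I)$. On it we have $N(v-w)\le C_\kappa\|v-w\|_q^\theta$.

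## 2. The force is of lower order

Let $Q=I\times(-1,0)$. Fix $\kappa$ and put $\delta=\kappa^2/4$. Extend $v\in E$ by odd reflection at $\pm1$, which preserves $W^2_q$ regularity. For $(x,z)\in \overline Q$ define
$$W(x,z)=\frac12\int_{-1}^1v(x+\delta zs)\,ds,\qquad Pv=(1+z)W.$$
The map $P$ is linear. The function $Pv$ equals $v$ on the top of $Q$ and vanishes on the other three sides.

**Lemma 1.** *For $v\in E$ we have $\|Pv\|_{W^2_3(Q)}\le C_\kappa N(v)$. For $v\in S(\kappa)$ we have $1+\partial_zPv\ge\kappa/2$.*

*Proof.* By (3), $|W|+|\nabla W|\le CN(v)$. The second derivatives of $W$ are
$$\frac{\delta^j}2\int_{-1}^1s^jv''(x+\delta zs)\,ds,\qquad j=0,1,2.$$
Minkowski's inequality, the Cauchy–Schwarz inequality, and integration by parts in $s$ give, respectively,
$$\|D^2W(\cdot,z)\|_2\le C\|v''\|_2,\qquad |D^2W|\le C_\kappa|z|^{-1/2}\|v''\|_2,\qquad |D^2W|\le C_\kappa|z|^{-1}\|v'\|_\infty.$$
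Using the first bound, the geometric mean of the other two, and (3), we get
$$\int_Q|D^2W|^3\le C_\kappa\|v''\|_2^{5/2}\|v'\|_\infty^{1/2}\int_{-1}^0|z|^{-3/4}dz\le C_\kappa N(v)^3.$$
Finally, $|W-v|$ and $|W_z|$ are both at most $\delta\|v'\|_\infty/2$. On $S(\kappa)$ this yields
$$\partial_zPv=W+(1+z)W_z\ge v-2\delta/\kappa\ge\kappa/2-1.\qquad\square$$

Recall that $W^1_3(Q)\subset C(\overline Q)$ is a Banach algebra. Multiplication $W^1_3(Q)\times H^1(Q)\to H^1(Q)$ is bounded, because $H^1(Q)\subset L_6(Q)$.

**Lemma 2.** *Let $B\in W^1_3(Q)$ be a symmetric $2\times2$ matrix field, positive definite on $\overline Q$. Then $\mathcal L_B=\operatorname{div}(B\nabla\,\cdot)$ is an isomorphism from $H^2\cap H^1_0(Q)$ onto $L_2(Q)$.*

*Proof.* Expansion in a double sine series proves the claim for $B=\mathrm{Id}$. It also gives $\int_Qw_{xx}w_{zz}=\int_Qw_{xz}^2$, that is, $\int_Q\det D^2w=0$, for all $w\in H^2\cap H_0^1(Q)$.

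A symmetric $2\times2$ matrix $X$ satisfies $(\operatorname{tr}X)^2=|X|^2+2\det X$. Take $X=B^{1/2}(D^2w)B^{1/2}$, divide by $\det B$ and integrate. The determinant term drops out, so
$$\|D^2w\|_{L_2}\le C\|\operatorname{tr}(BD^2w)\|_{L_2}\le C\|\mathcal L_Bw\|_{L_2}+C\|\nabla B\|_{L_3}\|\nabla w\|_{L_6}.$$
Since $H^1\subset L_6$ is compact, $\|\nabla w\|_{L_6}\le\eta\|D^2w\|_{L_2}+C_\eta\|\nabla w\|_{L_2}$ for every $\eta>0$. Testing with $w$ gives $\|w\|_{H^1}\le C\|\mathcal L_Bw\|_{L_2}$. Hence $\|w\|_{H^2}\le C\|\mathcal L_Bw\|_{L_2}$. The constant is uniform on the segment from $\mathrm{Id}$ to $B$, so (A) applies. $\square$

**Proposition 3.** *For $v\in S(\kappa)$, problem (1) has a unique solution $\psi_v\in H^2(\Omega(v))$. For every $p\in[1,\infty)$ we have $g(v)\in L_p(I)$ and*
$$\|g(v)-g(w)\|_p\le C_{\kappa,p}\,N(v-w),\qquad v,w\in S(\kappa).$$

*Proof.* On the open set $\mathcal O=\{V\in W^2_3(Q):1+V_z>0\text{ on }\overline Q\}$ define
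$$B(V)=\begin{pmatrix}\varepsilon^2(1+V_z)&-\varepsilon^2V_x\\[2pt]-\varepsilon^2V_x&\dfrac{1+\varepsilon^2V_x^2}{1+V_z}\end{pmatrix}.$$
This matrix is positive definite, with determinant $\varepsilon^2$, and $B:\mathcal O\to W^1_3(Q)$ is smooth. By Lemma 2, the problem
$$\mathcal L_{B(V)}\phi=0\ \text{ in }Q,\qquad\phi=1+z\ \text{ on }\partial Q\tag{4}$$
has the solution
$$\phi=1+z-\mathcal L_{B(V)}^{-1}\operatorname{div}\big(B(V)e_2\big)\in H^2(Q),\qquad e_2=(0,1)^{\mathsf T}.$$
By coercivity it is the only weak solution. It depends smoothly on $V$, since operator inversion is smooth. Therefore so do
$$Z=\frac{\phi_z}{1+V_z}\in H^1(Q),\qquad Y=\phi_x-V_xZ\in H^1(Q).$$
The trace $H^1(Q)\to L_{2p}(I)$ is bounded. Thus $G(V)=(\varepsilon^2Y^2+Z^2)|_{z=0}$ is a smooth map $\mathcal O\to L_p(I)$.

Now take $V=Pv$ with $v\in S(\kappa)$. By Lemma 1, $\Theta(x,z)=(x,z+V(x,z))$ is a $C^1$ diffeomorphism of $\overline Q$ onto $\overline{\Omega(v)}$. It fixes the bottom and the lateral sides pointwise. The substitution $\phi=\psi\circ\Theta$ turns the weak form of (1) into that of (4), and $(\nabla\psi)\circ\Theta=(Y,Z)\in H^1(Q)$. So (1) has a unique weak solution, this solution lies in $H^2(\Omega(v))$, and
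$$g(v)=G(Pv).$$
By Lemma 1, $P(S(\kappa))$ is a compact convex subset of $\mathcal O$. The derivative of $G$ is bounded on it. The mean value inequality and Lemma 1 give the estimate. $\square$

Since $\psi_0=1+z$, we have $g(0)=1$. In particular, $\|g\|_q$ is bounded on each $S(\kappa)$.

## 3. Frozen coefficients

Put
$$a(v)=(1+\varepsilon^2v'^2)^{-3/2},\qquad A_v=a(v)\partial_x^2:E\to L_q(I),\qquad F_v(y)=A_vy-\lambda g(v).$$
Equation (2) reads $u_t=F_u(u)$. By (3) and Proposition 3, for $v,w\in S(\kappa)$ and $y\in E$,
$$\|F_v(y)-F_w(y)\|_q\le C_\kappa(\|y\|_E+\lambda)N(v-w)\le C'_\kappa(\|y\|_E+\lambda)\|v-w\|_q^\theta.\tag{5}$$

Suppose $\|v'\|_\infty,\|w'\|_\infty\le m$. From now on, $M\ge1$ denotes constants that depend only on $m$. The operator $A_v$ is invertible, and $\|A_vy\|_q\le\|y\|_E\le M\|A_vy\|_q$. In the operator norm of $L_q(I)$, for all $t>0$,
$$\|e^{tA_v}\|+t(1+t)\|A_ve^{tA_v}\|\le M,\qquad\|e^{tA_v}-e^{tA_w}\|\le M\|v'-w'\|_\infty.\tag{6}$$

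To check (6), give the complex space $L_q(I)$ the equivalent norm defined by the measure $dx/a(v)$. For $y\in E$, writing $\bar yy'=\alpha+i\beta$, we have
$$-\int_I(A_vy)\,|y|^{q-2}\bar y\,\frac{dx}{a(v)}=\int_{\{y\ne0\}}|y|^{q-4}\big((q-1)\alpha^2+\beta^2+i(q-2)\alpha\beta\big)\,dx.$$
Hence (B) applies with $c=q$. The extra factor $1+t$ comes from $A_ve^{tA_v}=A_v^{-1}(A_ve^{tA_v/2})^2$. For the second bound, the difference of the resolvents is $(\zeta-A_v)^{-1}(A_v-A_w)(\zeta-A_w)^{-1}$. On the contour in (B) its norm is at most $M\|v'-w'\|_\infty/|\zeta|$, and we insert this in the Cauchy integral.

**Lemma 4.** *Let $v\in E$ with $v>-1$ and $\|v'\|_\infty\le m$. Let $u:[s,t]\to E$ be bounded, and Lipschitz as a map into $L_q(I)$. If*
$$\|u_t(\tau)-F_v(u(\tau))\|_q\le\Lambda(t-\tau)^\theta\quad\text{for a.e. }\tau\in(s,t),$$
*then*
$$\|F_v(u(t))-e^{(t-s)A_v}F_v(u(s))\|_q\le M\Lambda\min(t-s,1)^\theta.$$

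*Proof.* Put $b=u_t-F_v(u)$ and $y=u-\lambda A_v^{-1}g(v)$. Then $A_vy=F_v(u)$ and $y_t=A_vy+b$. Apply $A_v$ to Duhamel's formula
$$y(t)-e^{(t-s)A_v}y(s)=\int_s^te^{(t-\tau)A_v}b(\tau)\,d\tau.$$
By (6), the result has norm at most $M\Lambda\int_0^{t-s}\sigma^{\theta-1}(1+\sigma)^{-1}d\sigma$. $\square$

## 4. Existence

### The scheme

Let $h>0$, $t_k=kh$ and $u_0=u^0$. Given $u_k\in E$ with $u_k>-1$, solve $\partial_tu^h=F_{u_k}(u^h)$ on $[t_k,t_{k+1}]$, starting from $u_k$. Explicitly,
$$u^h(t)=u_k+A_{u_k}^{-1}\big(e^{(t-t_k)A_{u_k}}-1\big)F_{u_k}(u_k),\qquad u_{k+1}=u^h(t_{k+1}).$$
For $m\ge2$ and $R>0$ let
$$U=\{v\in E:\ \|v\|_E\le R,\ \ v\ge\tfrac1m-1,\ \ \|v'\|_\infty\le m,\ \ \|g(v)\|_q\le m\}.$$
This is a subset of $S(1/\max(m,R))$. It is closed in $L_q(I)$, by (3) and Proposition 3.

**Lemma 5.** *Suppose $\lambda\le R$ and $u_0,\dots,u_k\in U$. Then*
$$\|\partial_tu^h\|_q+\|u^h\|_E\le MR\quad\text{on }[0,t_{k+1}],\tag{7}$$
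$$\|u_{k+1}\|_E\le M(\|u^0\|_E+\lambda)+KR^{1+\theta}\min(t_{k+1},1)^\theta,\tag{8}$$
*where $M$ depends only on $m$, and $K$ only on $m$ and $\max(m,R)$.*

*Proof.* On $(t_j,t_{j+1})$, $j\le k$, we have
$$\partial_tu^h=e^{(t-t_j)A_{u_j}}F_{u_j}(u_j),\qquad A_{u_j}u^h=\partial_tu^h+\lambda g(u_j).$$
Since $\|F_{u_j}(u_j)\|_q\le(1+m)R$, this proves (7).

For $\tau\in(t_j,t_{j+1})$ it follows that
$$\|u_j-u_k\|_q\le MR\,(t_k-t_j)\le MR\,(t_{k+1}-\tau).$$
So (5) gives
$$\|\partial_tu^h(\tau)-F_{u_k}(u^h(\tau))\|_q=\|F_{u_j}(u^h(\tau))-F_{u_k}(u^h(\tau))\|_q\le KR^{1+\theta}(t_{k+1}-\tau)^\theta.$$
Apply Lemma 4 on $[0,t_{k+1}]$ with $v=u_k$. Since
$$\|F_{u_k}(u^0)\|_q\le\|u^0\|_E+\lambda m,\qquad\|u_{k+1}\|_E\le M\big(\|F_{u_k}(u_{k+1})\|_q+\lambda m\big),$$
we obtain (8) after enlarging $M$ and $K$. $\square$

Let $M$ and $K$ now be the constants of Lemma 5. In each of the following two cases, induction on $k$ shows that $u_k\in U$ whenever $t_k\le T$, for every step size $h$.

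**Case 1: $u^0\in S(\kappa)$, any $\lambda$, and small $T=T(\kappa,\lambda)$.** Take
$$m=1+2/\kappa+\sup_{S(\kappa)}\|g\|_q,\qquad R=2M(1/\kappa+\lambda).$$
Then $u^0\in U$ and $\lambda\le R$. Suppose $u_0,\dots,u_k\in U$ and $t_{k+1}\le T$. If $K(RT)^\theta\le\frac12$, then (8) gives $\|u_{k+1}\|_E\le R$. By (7), $N(u_{k+1}-u^0)\le CR(MT)^\theta$.

For $T$ small, depending only on $\kappa$ and $\lambda$, (3) therefore gives $\|(u_{k+1}-u^0)'\|_\infty\le\kappa/2$. Thus $u_{k+1}\ge\frac1m-1$ and $\|u_{k+1}'\|_\infty\le m$. Proposition 3 now applies on $S(1/\max(m,R))$ and gives $\|g(u_{k+1})-g(u^0)\|_q\le1$ for small $T(\kappa,\lambda)$. Hence $u_{k+1}\in U$.

**Case 2: small data and any $T$.** Let $\kappa\in(0,1)$ and take $m=2$, so that $K$ is independent of $R\le1$. Choose $0<R\le(1-\kappa)/2$ so small that $KR^\theta\le\frac12$ and $U$ is the whole ball $\{\|v\|_E\le R\}$. This is possible by Proposition 3, because $\|g(0)\|_q=2^{1/q}<2$. If
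$$\|u^0\|_E+\lambda\le R/(2M),$$
then (8) gives $\|u_{k+1}\|_E\le R$ at every step. Note that every $v\in U$ satisfies $v\ge-2R\ge\kappa-1$.

### Passage to the limit

In either case let $h=T/n$ and $n\to\infty$. By (7) and the Arzelà–Ascoli theorem, a subsequence of $u^h$ converges in $C([0,T],L_q)$ to a Lipschitz function $u$ with $u(0)=u^0$. The step functions $\bar u^h$, equal to $u_k$ on $[t_k,t_{k+1})$, have the same uniform limit. Hence $u(t)\in U$ for every $t$.

By (5),
$$\partial_tu^h-F_u(u^h)=F_{\bar u^h}(u^h)-F_u(u^h)\longrightarrow0\quad\text{in }L_\infty((0,T),L_q).$$
By (7), $\partial_tu^h\rightharpoonup u_t$ and $\partial_x^2u^h\rightharpoonup u_{xx}$ weakly in $L_q((0,T)\times I)$. Therefore $u_t=F_u(u)$ almost everywhere.

### Continuity in $E$

The function $f(t)=F_{u(t)}(u(t))$ is defined for every $t$ and is bounded in $L_q$. By (5) and the Lipschitz continuity of $u$, Lemma 4 applies on $[s,t]$ with $v=u(t)$. In its conclusion, replace $e^{(t-s)A_{u(t)}}F_{u(t)}(u(s))$ by $e^{(t-s)A_{u(s)}}f(s)$. By (3), (5) and (6), this costs at most $C(t-s)^\theta$. Thus
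$$\|f(t)-e^{(t-s)A_{u(s)}}f(s)\|_q\le C(t-s)^\theta,\qquad0\le s<t\le T,\tag{9}$$
where $C$ depends only on $m$ and $R$.

Taking $s=0$ shows that $f$ is continuous at $0$. Next let $0<d\le\min(1,t^2)$ and $t+d\le T$. Use (9) at the times $t$ and $t+d$, both with $s=t-\sqrt d$. By (6),
$$\|f(t+d)-f(t)\|_q\le Cd^{\theta/2}+C\int_{\sqrt d}^{\sqrt d+d}\frac{d\sigma}\sigma\le Cd^{\theta/2}.\tag{10}$$
So $f$ is continuous on $[0,T]$. The identities
$$u(t)=u^0+\int_0^tf(\tau)\,d\tau,\qquad u_{xx}=\frac{f+\lambda g(u)}{a(u)}\tag{11}$$
now show that $u\in C^1([0,T],L_q)\cap C([0,T],E)$. Together with Proposition 3, this gives a solution on $[0,T]$ in both cases.

## 5. Proof of the theorem

**Uniqueness.** Let $u$ and $v$ be solutions on a compact interval with the same initial value. Both stay in some $S(\kappa)$. Their difference $w=u-v$ satisfies
$$w_t=a(u)w_{xx}+F_u(v)-F_v(v),\qquad a(u)\ge c>0.$$
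Multiply by $-w_{xx}$ and integrate over $I$. By (5) and the inequalities of Young and Poincaré,
$$\frac12\frac d{dt}\|w_x\|_2^2+c\|w_{xx}\|_2^2\le C\|w_{xx}\|_2^{2-\theta}\|w\|_2^\theta\le c\|w_{xx}\|_2^2+C\|w_x\|_2^2.$$
The differentiation is justified by the identity
$$\|w_x(t)\|_2^2-\|w_x(s)\|_2^2=-\int_I(w(t)-w(s))\,(w(t)+w(s))_{xx}\,dx.$$
Gronwall's lemma gives $w=0$.

**(i)** Case 1 gives a local solution. By uniqueness, the union of all solutions starting at $u^0$ is the unique maximal solution.

**(ii)** Suppose $T_m<\infty$. The hypothesis with $\tau=T_m$ puts all $u(t)$ in one set $S(\kappa)$. By Case 1, we can restart at any $t<T_m$ and continue for the fixed time $T(\kappa,\lambda)$. For $t$ close to $T_m$ this contradicts maximality.

**(iii)** Test (2) with $u_+=\max(u,0)$. Since $g\ge0$,
$$\frac12\frac d{dt}\|u_+\|_2^2=-\int_{\{u>0\}}\frac{u_x^2}{\sqrt{1+\varepsilon^2u_x^2}}\,dx-\lambda\int_Ig(u)u_+\,dx\le0.$$
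So $u^0\le0$ implies $u\le0$. Problems (1) and (2) are invariant under $x\mapsto-x$, so evenness follows from uniqueness.

**(iv)** Take $\lambda_*=r=R/(4M)$ in Case 2. Since $T$ is arbitrary, the solution is global. It satisfies
$$u\ge\kappa-1,\qquad\|u(t)\|_E\le R,\qquad\|u(t)-u(s)\|_q\le MR|t-s|.$$
The standard inequality $\|y\|_{W_q^{2-2\rho}}\le C\|y\|_q^\rho\|y\|_{W^2_q}^{1-\rho}$ gives the asserted Hölder continuity on $[0,\infty)$. The last assertion follows from (10) and (11), because $a(u)$ and $g(u)$ are bounded and uniformly $\theta$-Hölder in time, with values in $L_\infty(I)$ and $L_q(I)$ respectively. $\blacksquare$

## 6. The exponent in (iv)

This section is not part of the proof. It shows that the misprint mentioned in the introduction has to be corrected.

Suppose a solution satisfies $\|u(t)-u^0\|_{W^{2-\rho}_q}\le Ct^\rho$ for small $t$ and some $\rho\in(0,1)$. We claim that $(u^0)''\in L_p(I)$ for some $p>q$. There are arbitrarily small $u^0\in E$ without this property. For these, the printed assertion fails for every $\rho\in(0,1)$.

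Put $A=A_{u^0}$ and $f_0=f(0)$. By (5) and (9),
$$A(u(t)-u^0)=(e^{tA}-1)f_0+O(t^\theta)\quad\text{in }L_q(I).$$
Since $W^{2-\rho}_{q,D}=(L_q,E)_{1-\rho/2,q}$ [14, §4.3.3], interpolating (6) gives $\|Ae^{tA}y\|_q\le Ct^{-\rho/2}\|y\|_{W_q^{2-\rho}}$ for $y\in E$. Applying $e^{tA}$ to the last display therefore yields
$$\|(e^{2tA}-e^{tA})f_0\|_q\le Ct^{\min(\theta,\rho/2)}.$$
By (6), the same function has $L_\infty$ norm at most $C/t$. By Hölder's inequality, its $L_p$ norm is bounded by a positive power of $t$ when $p$ is slightly larger than $q$. Summing over $t=2^{-n}$ gives $f_0\in L_p(I)$. By Proposition 3, $(u^0)''=(f_0+\lambda g(u^0))/a(u^0)$ lies in $L_p(I)$, as claimed.
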